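\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\p}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\numberwithin{equation}{section}

\begin{document}

\title{The exact dimension of secant varieties of $k$--smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiantini and Ciliberto proved that the $k$--secant variety of a $k$--smooth variety $X\subset\p^r$ of dimension $n$ has dimension at least $\min\{r,\frac{k+2}2n+k\}$. We show that, for $k\geq 600$ and every $n$, its dimension is exactly $\min\{r,(k+1)n+k\}$. If $n\geq4$, the hypothesis is needed only along the general contact locus, $X$ may be singular, and the general point of the secant variety lies on a single $(k+1)$--secant $k$--space. The $(k+1)$--secant variety, on the contrary, can be defective for every $k$.
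\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider an irreducible, non--degenerate projective variety $X\subset\p^r$ of dimension $n$. The spaces spanned by $k+1$ of its points sweep out, up to closure, the \emph{$k$--secant variety} $S^k(X)$. A count of parameters bounds its dimension $s^{(k)}(X)$ above by $\min\{r,(k+1)n+k\}$. Lower bounds lie deeper. The model for them is Zak's theorem on linear normality \cite{Zak}, by which $s^{(1)}(X)\geq\min\{r,\frac32n+1\}$ if $X$ is smooth.

Chiantini and Ciliberto extended this to all $k$. They call a smooth variety \emph{$k$--smooth} if each of its subschemes of length $k+1$ spans a $k$--space, and they prove in \cite[Theorem 7.5]{CC} that such a variety satisfies
\begin{equation}\label{eq:cc}
s^{(k)}(X)\geq\min\Big\{r,\frac{k+2}2\,n+k\Big\}.
\end{equation}
They use $k$--smoothness only along the general tangential contact locus, in order to obtain a tangency condition called the $R_k$--property. Under the $R_k$--property alone, \eqref{eq:cc} is sharp.

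The purpose of this paper is to show that, under $k$--smoothness, \eqref{eq:cc} can be replaced by the best conceivable statement as soon as $k$ exceeds an absolute constant. Namely, \emph{if $k\geq600$, then every $k$--smooth variety, of any dimension, satisfies}
\begin{equation}\label{eq:main}
s^{(k)}(X)=\min\{r,(k+1)n+k\}
\end{equation}
(Theorem \ref{thm:all}). For $n\geq4$ we prove more (Theorem \ref{thm:main}). The variety may be singular, and only subschemes supported on the general contact locus need to be independent. The conclusion is that this locus is finite, so that $S^k(X)\neq\p^r$ and the general point of $S^k(X)$ lies on a unique $(k+1)$--secant $k$--space. The result stops exactly at $S^k(X)$: for every $k$ there are $k$--smooth varieties for which $S^{k+1}(X)$ is smaller than expected (Example \ref{ex:cone}).

Two known facts should be compared with \eqref{eq:main}. If all subschemes of length $2k+2$ are independent, then \eqref{eq:main} is immediate. This is the usual assumption in the study of singularities of secant varieties (see \cite{CLPS}), and we halve the length. Secondly, for $k+1$ prime, the topological bound for regular maps of Blagojevi\'c, Cohen, L\"uck and Ziegler \cite{BCLZ}, applied to a general projection, gives $s^{(k)}(X)\geq kn$ for $k$--smooth $X$.

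The proof rests on the fact, recalled from \cite{CC} in \S\ref{sec:prel}, that a contact locus of dimension $\gamma$ spans a space of dimension less than $(k+1)(\gamma+1)$. In \S\S\ref{sec:rank} and \ref{sec:coll} we produce long finite schemes whose independence is forced by that of short ones. In \S\ref{sec:span} we combine them with the Hodge index theorem, and find that a contact locus with $\gamma\geq4$ would span too much. In \S\ref{sec:main} we exclude $1\leq\gamma\leq3$ by letting the points of contact collide. Surfaces and threefolds are treated in \S\ref{sec:low}.

Several tools come from elsewhere. The reduction to Gorenstein subschemes is due to Buczy\'nska and Buczy\'nski \cite{BB}, and the bound on their length to Bernardi and Ranestad \cite{BR}. Large families of local Gorenstein schemes go back to Iarrobino \cite{Ia}. Unions of spans of punctual schemes were used in \cite{BJJM} to construct regular maps, and collisions of fat points were applied to non--defectivity in \cite{GO}.

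The constant $600$ is not meant to be optimal. Some restriction is necessary, since \eqref{eq:main} fails for $k=1,2,4$. We expect it to hold for all $k\geq5$, but we have not been able to prove this (see \S\ref{sec:spec}).

\section{Preliminaries and notation}\label{sec:prel}

The ground field is $\C$. The span of a subscheme $Z\subset\p^r$ is denoted by $\langle Z\rangle$. A finite scheme $Z$, of length $\deg(Z)$, is \emph{independent} if $\dim\langle Z\rangle=\deg(Z)-1$. This is an open condition on the Hilbert scheme, and it passes to subschemes. If $p$ is a smooth point of a variety, $dp$ is the subscheme defined by $\mm_p^d$, and $2p$ is a \emph{double point}. Limits in Hilbert schemes and Grassmannians are taken in the Euclidean topology, after passing to a subsequence if necessary.

\begin{definition}
Let $X\subset\p^r$ be a closed subscheme and $\Sigma\subseteq X$ a subset. We say that $X$ is \emph{$k$--very ample along $\Sigma$} if all subschemes of $X$ of length at most $k+1$ with support in $\Sigma$ are independent. If moreover $X$ is smooth at the points of $\Sigma$, it is \emph{$k$--smooth along $\Sigma$} \cite[Definition 5.4]{CC}. We omit $\Sigma$ when $\Sigma=X$.
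\end{definition}

\begin{remark}\label{rem:open}
If $X$ is $k$--very ample along a closed set $\Sigma$, then it is so along a Euclidean neighbourhood of $\Sigma$. Otherwise a sequence of dependent schemes of length at most $k+1$ would have a dependent limit supported in $\Sigma$.
\end{remark}

Let $X\subset\p^r$ be an irreducible, non--degenerate variety of dimension $n$, and set
$$f_k=(k+1)n+k-s^{(k)}(X).$$
Let $p_0,\dots,p_k\in X$ be general points. By Terracini's Lemma, the span $T_{X,p_0,\dots,p_k}$ of the tangent spaces at these points has dimension $s^{(k)}(X)$. Take the closure of the set of smooth points $p$ with $T_{X,p}\subseteq T_{X,p_0,\dots,p_k}$. The union $\Gamma_k$ of its components through $p_0,\dots,p_k$ is the general \emph{tangential $k$--contact locus}. We set $\gamma_k=\dim(\Gamma_k)$ and $\Pi_k=\langle\Gamma_k\rangle$. Clearly $\gamma_h\leq\gamma_k$ for $h\leq k$.

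\begin{proposition}[{\cite[Lemma 3.8 and Proposition 3.9]{CC}}]\label{prop:cc}
Assume $S^k(X)\neq\p^r$. Then $\Gamma_k$ is smooth at each $p_i$. It is either irreducible, or the union of $k+1$ components of dimension $\gamma_k$, one through each $p_i$. It does not change if each $p_i$ is replaced by a general point of its component. The space $\Pi_k$ is the closure of the fibre of the Gauss map of $S^k(X)$ through the general point of $\langle p_0,\dots,p_k\rangle$, and
\begin{equation}\label{eq:pi}
\dim(\Pi_k)=(k+1)(\gamma_k+1)-1-f_k.
\end{equation}
\end{proposition}

In particular $\gamma_k=0$ implies $f_k=0$. If $S^k(X)=\p^r$, then $\Gamma_k=X$ and \eqref{eq:pi} still holds.

\begin{lemma}\label{lem:closed}
Let $N=\dim(\Pi_k)$. The set of $(q_0,\dots,q_k,\Pi)\in X^{k+1}\times\G(N,r)$ such that, for all $i$, the scheme $X\cap\Pi$ contains $q_i$ and has dimension at least $\gamma_k$ there, is closed and maps onto $X^{k+1}$.
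\end{lemma}

\begin{proof}
It is closed by the semicontinuity of local fibre dimension. Hence its image is closed, and it contains the general point of $X^{k+1}$.
\end{proof}

We shall also use the following part of the Alexander--Hirschowitz theorem. Set
$$j(m,d)=\Big\lfloor\frac1{m+1}\binom{m+d}d\Big\rfloor.$$

\begin{theorem}[\cite{AH}]\label{thm:ah}
Let $m\geq4$ and $d\geq1$, with $d\neq2$ and $(m,d)\neq(4,3),(4,4)$. Then $j(m,d)$ general double points of $\C^m$ impose independent conditions on polynomials of degree at most $d$.
\end{theorem}

\section{Finite schemes and ranks}\label{sec:rank}

Let $Z$ be a finite scheme, with algebra of functions $\OO_Z$. The \emph{rank} of a functional $\lambda\in\OO_Z^*$ is the rank of the bilinear form $(u,v)\mapsto\lambda(uv)$. The kernel of this form is an ideal. It defines a (Gorenstein) subscheme $Z_\lambda\subseteq Z$ whose length is the rank of $\lambda$, and $\lambda$ factors through $\OO_{Z_\lambda}$. We denote by $\rho(Z)$ the maximal rank of a functional on $\OO_Z$. This number is additive on disjoint unions, and it does not increase when we pass to a subscheme.

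If $Z\subset\p^r$, we trivialize $\OO_{\p^r}(1)$ on $Z$ and evaluate functionals on linear forms. This gives a linear map $\epsilon:\OO_Z^*\to\C^{r+1}$, whose image is the affine cone over $\langle Z\rangle$. The next two lemmata adapt arguments of \cite{BB} and \cite{BR} respectively.

\begin{lemma}\label{lem:finite}
Assume that $Z\subset X$ and that $X$ is $k$--very ample along the support of $Z$. Let $C\subseteq\OO_Z^*$ be a closed cone of functionals of rank at most $k+1$. Then $\epsilon$ is finite on $C$.
\end{lemma}

\begin{proof}
If $0\neq\lambda\in C$ and $\epsilon(\lambda)=0$, then $Z_\lambda$ is dependent and has length at most $k+1$, which is excluded. A linear map whose kernel meets a closed cone only at the origin is finite on that cone.
\end{proof}

\begin{lemma}\label{lem:rho}
Let $Z$ be supported at one point, with embedding dimension at most $m$ and with $\mm^{d+1}=0$, where $d\geq1$. Then
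$$\rho(Z)\leq\rho(m,d):=\binom{m+\lfloor d/2\rfloor}m+\binom{m+\lfloor(d-1)/2\rfloor}m.$$
In particular $\rho(m,1)=2$ and $\rho(m,3)=2m+2$.
\end{lemma}

\begin{proof}
If $a+b=d+1$, the form $\lambda(uv)$ vanishes on $\mm^a\times\mm^b$. So its rank is at most $\dim(\OO_Z/\mm^a)+\dim(\OO_Z/\mm^b)$. Take $a=\lfloor d/2\rfloor+1$.
\end{proof}

Let $R_s(m)$ be the closed cone of functionals of rank at most $s$ on the algebra $\C[x_1,\dots,x_m]/(x_1,\dots,x_m)^s$.

\begin{lemma}\label{lem:R}
For positive integers $s,m$ one has:
\begin{itemize}
\item[(i)] $\dim R_s(m)\geq(s-1)m+1$;
\item[(ii)] $\dim R_s(m)\geq\binom{e+2}3+(s-1)(m-w)$, if $s=e+w+2$ with $1\leq e\leq w\leq m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda\in R_s(w)$ have rank exactly $s$. For $a_{w+1},\dots,a_m$ in the maximal ideal of $\OO_{Z_\lambda}$, set
$$\lambda_a(g)=\lambda\big(g(x_1,\dots,x_w,a_{w+1},\dots,a_m)\big).$$
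Then $\lambda_a\in R_s(m)$. For $g\in\C[x_1,\dots,x_w]$ and $i>w$ we have $\lambda_a(g)=\lambda(g)$ and $\lambda_a(x_ig)=\lambda(a_ig)$, so $\lambda_a$ determines $\lambda$ and all the $a_i$. Therefore a family of such $\lambda$ of dimension $D$ gives $\dim R_s(m)\geq D+(s-1)(m-w)$.

For (i) take $w=1$ and $\lambda$ general, so that $D=s$. For (ii) take $\lambda(g)=(P(\partial)g)(0)$, where
$$P=F(y_1,\dots,y_e)+y_{e+1}^2+\dots+y_w^2$$
and $F$ is a general cubic form. The rank of $\lambda$ is the dimension of the space spanned by the derivatives of all orders of $P$. This space has a basis formed by $P$, the $e$ first derivatives of $F$, the $w$ variables and $1$. So the rank is $s$, and $D=\binom{e+2}3$.
\end{proof}

\begin{lemma}\label{lem:span}
Let $G\subset\p^r$ be a closed subscheme and $Y\subset G$ a finite subscheme. Assume that $G$ is $k$--very ample along the support of $Y$, and has dimension at least $\gamma\geq1$ at some point of $Y$. If $\rho$ is an integer with $\rho(Y)\leq\rho\leq k$, then
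$$\dim\langle G\rangle\geq\deg(Y)+(k-\rho)\gamma.$$
\end{lemma}

\begin{proof}
Choose an irreducible subvariety $G'\subseteq G$ of dimension $\gamma$ meeting $Y$. By Remark \ref{rem:open} there is a smooth point $q$ of $G'$, not in $Y$, such that $G$ is $k$--very ample along $\mathrm{Supp}(Y)\cup\{q\}$. Let $s=k+1-\rho$, and let $sq$ be the fat point of $G'$. Apply Lemma \ref{lem:finite} to $Z=Y\sqcup sq$ and $C=\OO_Y^*\times R_s(\gamma)$. By Lemma \ref{lem:R} (i), we get $\dim\langle G\rangle+1\geq\dim(C)\geq\deg(Y)+(s-1)\gamma+1$.
\end{proof}

\section{Collisions of double points}\label{sec:coll}

For $t\in\C^*$ and $Z\subset\C^m$, we write $t\cdot Z$ for the image of $Z$ under multiplication by $t$. Through analytic coordinates, the following lemma applies at any smooth point of a variety.

\begin{lemma}\label{lem:coll}
Let $Z_\nu\to Z$ be a convergent sequence of finite subschemes of $\C^m$, and assume that $Z$ imposes independent conditions on polynomials of degree at most $d$. If $t_\nu\to0$, then the ideal of any limit of $t_\nu\cdot Z_\nu$ contains $(x_1,\dots,x_m)^{d+1}$.
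\end{lemma}

\begin{proof}
Choose polynomials of degree at most $d$ giving a basis of $\OO_Z$. They give a basis of $\OO_{Z_\nu}$ for $\nu\gg0$. Hence a monomial $g$ of degree $d+1$ agrees on $Z_\nu$ with a polynomial $g_\nu$ of degree at most $d$, whose coefficients remain bounded. The polynomial $g(x)-t_\nu^{d+1}g_\nu(x/t_\nu)$ vanishes on $t_\nu\cdot Z_\nu$ and tends to $g$.
\end{proof}

\begin{proposition}\label{prop:pack}
Let $k\geq600$ and $4\leq m\leq\frac k2-1$. Let $p_0,\dots,p_k$ be distinct smooth points of an irreducible variety $G$ of dimension $m$. Then there is a scheme $Y\subset G$, supported in $\{p_0,\dots,p_k\}$, which is a limit of disjoint unions of $k+1$ double points and satisfies $\rho(Y)\leq k$.
\end{proposition}

\begin{proof}
Let $d$ be as in Theorem \ref{thm:ah}. By Lemmata \ref{lem:coll} and \ref{lem:rho}, up to $j(m,d)$ double points can collide at $p_i$ to a scheme with $\rho\leq\rho(m,d)$. So it suffices to find a list of such degrees $d_i$ with
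$$\sum_i\rho(m,d_i)\leq k<\sum_ij(m,d_i).$$
Such a list has at most $k/2$ entries, so there are enough points $p_i$.

Let $m\geq5$. Fix an odd $d$, and set $\rho=\rho(m,d)$, $j=j(m,d)$ and $a=\lfloor k/\rho\rfloor$. Note that $\rho$ is even. We take $a$ times the degree $d$, and $\lfloor(k-a\rho)/2\rfloor$ times the degree $1$. The first sum is at most $k$, and the second is at least $k+a(j-\rho)-\rho/2$. Thus we need $a(j-\rho)>\rho/2$.

For $m\geq9$ we take $d=3$, so that $\rho=2m+2$ and $j-\rho=\lfloor(m^2-7m-6)/6\rfloor$. If $m\geq15$, then $a\geq1$ and $j-\rho>m+1$. If $9\leq m\leq14$, then $a\geq20$, $j-\rho\geq2$ and $\rho\leq30$. For $5\leq m\leq8$ we use the following table.
$$\begin{array}{c|cccc}
m&5&6&7&8\\ \hline
d&7&5&5&5\\
\rho&112&56&72&90\\
j&132&66&99&143\\
a\geq&5&10&8&6
\end{array}$$

Finally let $m=4$. The pair $(\rho,j)$ is $(540,612)$ for $d=14$, and $(140,143)$ for $d=9$. We take the degree $14$ once, then the degree $9$ as many times as the bound on the first sum allows, and then likewise the degree $1$. The second sum is at least $k+72-70$.
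\end{proof}

\section{The span of a $k$--very ample variety}\label{sec:span}

When the dimension is very large with respect to $k$, schemes with a fixed support no longer suffice. The next proposition takes advantage of moving the support.

\begin{proposition}\label{prop:hodge}
Let $k\geq3$, and let $G$ be an irreducible, $k$--very ample projective variety of dimension $m\geq1$. Then
$$\dim\langle G\rangle\geq3m-2+\dim R_{k-1}(m).$$
\end{proposition}

\begin{proof}
Write $\langle G\rangle=\p^N$. For $s\leq k+1$, consider the projective scheme of pairs $(p,Z)$, where $Z\subset G$ has length $s$ and support $p$. The spaces $\langle Z\rangle$ form a projective bundle over it. Hence the set $\mathcal C_s\subset G\times\p^N$ of pairs $(p,y)$, with $y\in\langle Z\rangle$ for some such $Z$, is closed. By Lemma \ref{lem:finite}, its fibre over a smooth point of $G$ has dimension at least $\dim R_s(m)-1$.

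Let $A_1$ be an irreducible component of $\mathcal C_{k-1}$ of maximal dimension. Let $A_2\subseteq\mathcal C_2$ be the closure of the set of pairs $(p,y)$ with $p$ smooth and $y\in T_{G,p}$. Their dimensions are
$$d_1\geq m-1+\dim R_{k-1}(m),\qquad d_2=2m.$$
We must prove that $t:=d_1+d_2-N\leq1$.

Denote the projections by $\pi_i:A_i\to G$ and $g_i:A_i\to\p^N$. Let $\eta_i$ and $\xi_i$ be the respective pull--backs of the hyperplane class. Disjoint subschemes of $G$ of total length at most $k+1$ have disjoint spans. This has three consequences:
\begin{itemize}
\item[(a)] if $g_1(z_1)=g_2(z_2)$, then $\pi_1(z_1)=\pi_2(z_2)$;
\item[(b)] $g_2$ is injective, since $k\geq3$, so $\xi_2$ is ample;
\item[(c)] $g_1$ is generically finite, so $d_1\leq N$ and $\xi_1^{d_1}>0$.
\end{itemize}
For (c), note that $A_1$ is a union of sets $\{p\}\times\langle Z\rangle$. So it contains a point $(p,p)$, and this is the only point of $g_1^{-1}(p)$.

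Suppose $t\geq2$. The pull--back to $A_1\times A_2$ of the class of the diagonal of $\p^N\times\p^N$ is $\delta=\sum_{i=0}^N\xi_1^i\xi_2^{N-i}$. It is represented by a $t$--cycle supported on the inverse image of the diagonal \cite[\S8.1]{Fu}. By (a), $(\eta_1-\eta_2)\cdot\delta=0$. Multiplying by $\xi_2^{t-1}$ and by $\eta_2\xi_2^{t-2}$, we find
\begin{align*}
(\eta_1\xi_1^{d_1-1})(\xi_2^{d_2})&=(\xi_1^{d_1})(\eta_2\xi_2^{d_2-1}),\\
(\eta_1\xi_1^{d_1-1})(\eta_2\xi_2^{d_2-1})&=(\xi_1^{d_1})(\eta_2^2\xi_2^{d_2-2}).
\end{align*}
Set $\mu=(\eta_1\xi_1^{d_1-1})/(\xi_1^{d_1})$ and $D=\eta_2-\mu\xi_2$. The two relations give
$$D\cdot\xi_2^{d_2-1}=D^2\cdot\xi_2^{d_2-2}=0.$$
Since $A_2$ is irreducible and $\xi_2$ is ample, these equalities force $D$ to be numerically trivial, by the Hodge index theorem (see \cite[Theorem 9.6.3]{Kl}). Intersecting $D$ with a line in a fibre of $\pi_2$ gives $\mu=0$. Intersecting it with a curve in $\{(p,p):p\in G\}$ gives $\mu=1$. This is a contradiction.
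\end{proof}

\begin{theorem}\label{thm:span}
Let $k\geq600$, and let $G$ be an irreducible, $k$--very ample projective variety of dimension $m\geq4$. Then
$$\dim\langle G\rangle\geq(k+1)(m+1).$$
\end{theorem}

\begin{proof}
If $m\leq\frac k2-1$, apply Lemma \ref{lem:span}, with $\rho=k$, to the scheme $Y$ of Proposition \ref{prop:pack}, whose length is $(k+1)(m+1)$.

Otherwise set $e=\lfloor(k-3)/2\rfloor$ and $w=k-3-e$, so that $e\leq w\leq m$. Proposition \ref{prop:hodge} and Lemma \ref{lem:R} (ii) give
$$\dim\langle G\rangle\geq(k+1)m+\binom{e+2}3-w(k-2)-2.$$
Since $w\leq e+1$ and $k\leq2e+4$, it is enough that $\binom{e+2}3\geq2(e+1)^2+2e+7$. This holds for all $e\geq13$.
\end{proof}

One cannot deduce \eqref{eq:main} by applying Theorem \ref{thm:span} to a general projection of $X$. Indeed, a projection whose centre misses $S^k(X)$ need not preserve the independence of non--smoothable subschemes. We apply the theorem to the contact locus instead.

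\section{The non--defectivity theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $k\geq600$, and let $X\subset\p^r$ be an irreducible, non--degenerate variety of dimension $n\geq4$. Assume that $X$ is $k$--very ample along its general tangential $k$--contact locus. Then $\gamma_k=0$. Consequently
$$s^{(k)}(X)=(k+1)n+k<r,$$
and the general point of $S^k(X)$ lies on a unique $k$--space spanned by $k+1$ points of $X$.
\end{theorem}

\begin{proof}
Let $\Gamma_k$ be the contact locus at general points $p_0,\dots,p_k$, and suppose that $\gamma=\gamma_k\geq1$. A component of $\Gamma_k$ is a $k$--very ample variety of dimension $\gamma$. By \eqref{eq:pi}, its span has dimension less than $(k+1)(\gamma+1)$. Hence Theorem \ref{thm:span} gives
$$\gamma\leq3.$$

Consider any sequence $Z_\nu$ of sets of $k+1$ smooth points of $X$, with a limit $Z$ supported in $\{p_0,\dots,p_k\}$. For each $Z_\nu$ choose a space $\Lambda_\nu$ as in Lemma \ref{lem:closed}. At each point of $Z_\nu$ choose a $\gamma$--dimensional subspace of the Zariski tangent space to $X\cap\Lambda_\nu$. These subspaces define a scheme $W_\nu\subset X\cap\Lambda_\nu$ of length $(k+1)(\gamma+1)$. It contains $Z_\nu$, and it is contained in the union of the double points at $Z_\nu$. In the limit we obtain
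$$Z\subset W\subset X\cap\Lambda,\qquad\dim(\Lambda)<(k+1)(\gamma+1)=\deg(W).$$
By Lemma \ref{lem:closed}, the scheme $X\cap\Lambda$ has dimension at least $\gamma$ at the points of $W$. By hypothesis it is $k$--very ample along them. So Lemma \ref{lem:span} shows that every non--empty $Y\subseteq W$ with $\rho(Y)\leq\rho\leq k$ satisfies
\begin{equation}\label{eq:key}
\deg(Y)+(k-\rho)\gamma<(k+1)(\gamma+1).
\end{equation}
Since this fails for $Y=W$, we have
\begin{equation}\label{eq:rhoW}
\rho(W)\geq k+1.
\end{equation}

If $n\leq\frac k2-1$, we choose the $Z_\nu$ as in Proposition \ref{prop:pack}. Then $\rho(W)\leq k$, against \eqref{eq:rhoW}.

Assume now $n\geq\frac{k-1}2$. Set $b=\lceil\sqrt{6(k+1)}\,\rceil-2$. Then
$$5\leq b\leq n,\qquad b+2\leq k,\qquad j(b,3)\geq k+1,\qquad\binom{b+2}2\geq k+1.$$
Take analytic coordinates $x_1,\dots,x_n$ centred at $p=p_0$. Let $Z'$ be a set of $k+1$ general points of the subspace $\C^b=\{x_{b+1}=\dots=x_n=0\}$, and let $Z_\nu=t_\nu\cdot Z'$ with $t_\nu\to0$. As $Z'$ imposes independent conditions on polynomials of degree at most $2$, Lemma \ref{lem:coll} gives
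\begin{equation}\label{eq:Z}
Z\subseteq3p\cap\C^b.
\end{equation}

We claim that $W\subseteq4p$. The schemes $t_\nu^{-1}\cdot W_\nu$ tend to a scheme $W'$, formed by the points of $Z'$ with a $\gamma$--dimensional tangent space at each. Since $\gamma\leq b$, a general linear retraction $\C^n\to\C^b$ is injective on all these tangent spaces. Hence it embeds $W'$ in the union of the double points of $\C^b$ at $Z'$. By Theorem \ref{thm:ah}, $W'$ imposes independent conditions on polynomials of degree at most $3$. The claim follows from Lemma \ref{lem:coll}.

Let $e$ be the embedding dimension of $W$. By the claim, Lemma \ref{lem:rho} and \eqref{eq:rhoW},
\begin{equation}\label{eq:e}
2e+2\geq k+1.
\end{equation}
Consider $Y=Z\cup(W\cap2p)$. By \eqref{eq:Z} the scheme $Z\cap2p$ has length at most $b+1$, so $\deg(Y)\geq k+1+e-b$. Again by \eqref{eq:Z}, the maximal ideal $\mm$ of $\OO_Y$ annihilates $\mm^2$ and $x_{b+1},\dots,x_n$. Thus every form $\lambda(uv)$ has rank at most $b$ on the hyperplane $\mm\subset\OO_Y$, and $\rho(Y)\leq b+2$. Now \eqref{eq:key} gives $e-b<(b+3)\gamma$. As $\gamma\leq3$, we get $e\leq4b+8$. Together with \eqref{eq:e}, this yields
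$$k+1\leq8b+18<8\sqrt{6(k+1)}+10,$$
which is false for $k\geq600$. We conclude that $\gamma_k=0$.

It follows that $S^k(X)\neq\p^r$ and $f_k=0$. So a general point $x\in S^k(X)$ lies in the span of only finitely many $(k+1)$--tuples of independent points of $X$, and each of them is a general tuple. By Proposition \ref{prop:cc}, each of them spans the Gauss fibre through $x$. This proves uniqueness.
\end{proof}

\begin{remark}
If $4\leq n\leq k^3/60$, it is enough to assume that $X$ is $k$--very ample along $k+1$ general points. Indeed, the other points of $\Gamma_k$ entered only through the case $m\geq\frac{k-1}2$ of Theorem \ref{thm:span}. In that case apply Lemma \ref{lem:finite} to $R_{k+1}(m)$ at a single smooth point, and use Lemma \ref{lem:R} (ii) with $e=\lfloor(k-1)/2\rfloor$. One finds
$$\dim\langle G\rangle\geq km+\frac{k^3-4k}{48}-\frac{k^2}2-1,$$
which is at least $(k+1)(m+1)$ when $m\leq k^3/60$ and $k\geq600$.
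\end{remark}

\section{Surfaces, threefolds and linear normality}\label{sec:low}

In low dimension Proposition \ref{prop:pack} is not available. We first rule out contact curves by a direct argument.

\begin{lemma}\label{lem:curves}
Let $k\geq6$, and let $X\subset\p^r$ be an irreducible, non--degenerate, $k$--smooth variety with $S^k(X)\neq\p^r$ and $f_k>0$. Then $\gamma_k\geq2$.
\end{lemma}

\begin{proof}
Suppose $\gamma_k=1$, so that $n=\dim(X)\geq2$. Let $h\leq k$ be minimal with $f_h>0$. Then $\gamma_h=1$. Let $\Gamma$ be the contact locus at general points $p_0,\dots,p_h$, let $C_i$ be its component through $p_i$, and set $\Pi=\langle\Gamma\rangle$. By \eqref{eq:pi}, $\dim(\Pi)\leq2h$. Let $H_i$ be the span of the tangent lines to $\Gamma$ at the points $p_j$ with $j\neq i$. Since $f_{h-1}=0$, it has dimension $2h-1$, and it does not contain the general point $p_i$. So $\dim(\Pi)=2h$, and $H_i$ is a hyperplane of $\Pi$. Every curve on $X$ spans at least a $k$--space, hence has degree at least $k$. In particular $2h\geq k$.

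Let $\tau$ be the projection from $T_{X,p_2,\dots,p_h}$. It is generically finite on $X$, because $f_{h-1}=0$. The secant variety of the image $X'$ does not fill the ambient space, so $X'$ has codimension at least $2$. By the trisecant lemma, the line through $\tau(p_0)$ and $\tau(p_1)$ cuts on $X'$ just these two reduced points. The centre of $\tau$ contains a $(2h-3)$--space of $\Pi$. It follows that $\tau(\Pi)$ is a plane, and that the image $Q$ of $C_0\cup C_1$ is a reduced conic.

\smallskip
\emph{Case 1: $Q$ is a pair of lines.} Then $C_0\subset H_1$. By symmetry $C_i\subset H_j$ for all $i\neq j$, whereas $p_i\notin H_i$. So the hyperplanes $H_i$ are independent, and $C_i$ lies in the $h$--space $P_i=\bigcap_{j\neq i}H_j$. This forces $h=k$. A hyperplane of $P_i$ contains at most $k$ points of $X$, so $C_i$ is a rational normal curve of degree $k$. The space $\Xi=P_0\cap P_1$ is a hyperplane of $P_0$.

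Set $a=\lfloor(k+1)/2\rfloor$. The spans of the divisors of degree $a$ on $C_0$ fill a variety of dimension $2a-1$, which meets $\Xi$ in dimension at least $2a-2>a-1$. The scheme $C_0\cap\Xi$ has only finitely many subschemes. Hence there are a divisor $Z_0\subset C_0$ of degree $a$ and a point $y\in\Xi\cap\langle Z_0\rangle$ which is not in the span of any subscheme of $C_0\cap\Xi$ of length at most $a$. Like every point of $P_1$, the point $y$ lies in the span of a divisor $Z_1\subset C_1$ of degree $k+1-a$. Since $Z_0\cup Z_1$ is independent,
$$y\in\langle Z_0\rangle\cap\langle Z_1\rangle=\langle Z_0\cap Z_1\rangle.$$
But $Z_0\cap Z_1\subseteq C_0\cap\Xi$, contrary to the choice of $y$.

\smallskip
\emph{Case 2: $Q$ is smooth.} Then $H_0$ is the inverse image in $\Pi$ of the tangent line to $Q$ at $\tau(p_1)$. So it meets $\Gamma$ with multiplicity exactly $2$ at $p_1$ and, by symmetry, at each of $p_1,\dots,p_h$.

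Let these points move on $C_1,\dots,C_h$, with local parameters $t_1,\dots,t_h$. Let $u$ be an equation of $H_0$ depending analytically on them, and set $u_i=\partial u/\partial t_i$. Differentiating $u(p_j)=u(p_j')=0$, we get $u_i(p_j)=0$ for all $i,j$, and $u_i(p'_j)\neq0$ exactly when $i=j$. So $u,u_1,\dots,u_h$ are independent and define $\langle p_1,\dots,p_h\rangle$ in $\Pi$. Now let $z\in\Gamma\cap H_0$ be either a constant point, or a smooth point of $\Gamma$, varying analytically, at which $H_0$ is tangent to $\Gamma$. Differentiating $u(z)=0$ gives $u_i(z)=0$ for all $i$. By $k$--smoothness,
\begin{equation}\label{eq:z}
z\in\{p_1,\dots,p_h\}.
\end{equation}

Apply \eqref{eq:z} to the points of $C_0\cup C_1$, off the centre of $\tau$, which lie over the general point $\tau(p_1)$ of $Q$. We find that $C_0\cup C_1\dashrightarrow Q$ is birational. Hence $C_0=C_1$, and $\Gamma$ is irreducible and rational. Moreover $H_0$ cuts on the normalization of $\Gamma$ a divisor $2(p_1+\dots+p_h)+R$, where $R$ belongs to the fixed part of the series defining $\tau$. So $R$ does not depend on $p_1$, and by symmetry it is constant. By \eqref{eq:z}, $R=0$. Thus $\deg(\Gamma)=2h$.

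The rational curve $\Gamma$ passes through $h+1$ general points of $X$. So it is free, and the dimension $-K_X\cdot\Gamma+n-3$ of its family is at least $(h+1)(n-1)$ (see \cite[II.3]{Ko}). That is, $-K_X\cdot\Gamma\geq h(n-1)+2$. By bend and break \cite[Theorem 4]{Mo}, $\Gamma$ is numerically equivalent to a sum of rational curves, each of anticanonical degree at most $n+1$. Each has degree at least $k$, so there are at most $2h/k$ of them. Therefore $h(n-1)<2h(n+1)/k$. This gives $k<2(n+1)/(n-1)\leq6$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:all}
Let $k\geq600$, and let $X\subset\p^r$ be an irreducible, non--degenerate, $k$--smooth variety of dimension $n$. Then
$$s^{(k)}(X)=\min\{r,(k+1)n+k\}.$$
\end{theorem}

\begin{proof}
Suppose $S^k(X)\neq\p^r$ and $f_k>0$. Then $\gamma_k<n$. By Theorem \ref{thm:main} and Lemma \ref{lem:curves}, we must have $n=3$ and $\gamma_k=2$. The general contact loci form a bounded family of divisors on $X$, and by \eqref{eq:pi} their spans have dimension at most $3k+1$. Since $X$ is smooth, all their limits are divisors, and the same bound holds for them. Any $k+1$ points of $X$ lie on one of these limits.

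Let $c$ be the largest integer with $2\binom{c+2}3\leq k$. Then $c\geq11$, so $\binom{c+5}3\leq2\binom{c+2}3\leq k$. By Lemma \ref{lem:coll}, the fat point $(c+3)p$ is a limit of $\binom{c+5}3$ distinct points. Hence there is a divisor $G\subset X$ with $\dim\langle G\rangle\leq3k+1$ and with multiplicity at least $c+3$ at a point $p$. The scheme $Y=G\cap(2c)p$ satisfies
$$\deg(Y)\geq\binom{2c+2}3-\binom{c-1}3,\qquad\rho(Y)\leq\rho(3,2c-1)=2\binom{c+2}3.$$
Lemma \ref{lem:span}, with $\gamma=2$, gives
$$k+1\geq\deg(Y)-4\binom{c+2}3\geq4\binom{c+1}3-\binom{c-1}3.$$
On the other hand $k+1\leq2\binom{c+3}3$, by the choice of $c$. Comparing, we obtain $c^3-6c^2-37c-6\leq0$, which is false for $c\geq11$.
\end{proof}

In \cite[Corollary 7.6]{CC} a $k$--smooth variety is shown to be linearly normal if $r<\frac{k+2}2n+k$. We can now enlarge this range.

\begin{corollary}
In the setting of Theorem \ref{thm:all}, assume $r<(k+1)n+k$. Then $n\leq3$ and $X$ is linearly normal.
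\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm:span}. Suppose $X$ is an isomorphic projection of a non--degenerate $X'\subset\p^{r+1}$. Then $X'$ is $k$--smooth, so $S^k(X')=\p^{r+1}$. By $k$--smoothness, a limit of $(k+1)$--secant $k$--spaces to $X'$ is the span of a subscheme of length $k+1$. One of these spans contains the centre of projection. The corresponding subscheme of $X$ is dependent, a contradiction.
\end{proof}

Theorem \ref{thm:all} does not extend to any further secant variety.

\begin{example}\label{ex:cone}
Fix $h>k\geq1$ and $n\geq2$, and set $\ell=k+1$. The subschemes of length $\ell$ of $\p^n$ depend on at most $\ell n+\ell^3$ parameters. Indeed, in an affine chart, such a scheme is given by a multiplication table on $\C^\ell$ and by $n$ elements of the resulting algebra. Set $v=\ell n+\ell^3+\ell$. For $d\gg0$, the spans of these schemes in the $d$--th Veronese embedding fill a closed set of dimension less than $v$. So $v+1$ general forms of degree $d$ define a $k$--smooth embedding of $\p^n$.

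Adding the monomials $x_0^ix_1^{d-i}$ to these forms, we get a non--degenerate, $k$--smooth variety $X\subset\p^{v+d+1}$. It lies in a cone with vertex $\p^v$ over a rational normal curve. Hence, if $d>2h+1$, then $S^h(X)$ is a proper subvariety and
$$s^{(h)}(X)\leq v+2h+2=(k+1)n+\ell^3+\ell+2h+2.$$
For $n$ large this is smaller than $(h+1)n+h$.
\end{example}

\section{Speculations}\label{sec:spec}

We close with the values of $k$ that our theorems leave out.

\begin{example}
For $k=1$, equality \eqref{eq:main} fails for the Severi varieties. For $n\geq3$, the quadratic Veronese image of $\p^n$ is $2$--smooth, and its $2$--secant variety is proper of dimension $3n-1$. The quartic Veronese surface in $\p^{14}$ is $4$--smooth, and its $4$--secant variety is a hypersurface.
\end{example}

\begin{remark}
For $3\leq k<600$ our method gives only an estimate. Let $X$ be $k$--very ample along $\Gamma_k$. By Proposition \ref{prop:hodge} and Lemma \ref{lem:R} (i), one has $\dim(\Pi_k)\geq(k+1)\gamma_k-1$. So $f_k\leq k+1$ by \eqref{eq:pi}. Together with Theorem \ref{thm:all}, this shows that the two sides of \eqref{eq:main} differ by at most $600$ for every $k$--smooth variety with $k\geq3$.
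\end{remark}

The following statement remains open for $5\leq k<600$.

\begin{conjecture}
Theorem \ref{thm:all} holds for every $k\geq5$.
\end{conjecture}

Lemma \ref{lem:curves} offers some evidence, since it excludes contact curves for all $k\geq6$. A proof for the smallest values of $k$ would presumably need a new idea. Theorem \ref{thm:span} exploits families of Gorenstein schemes too large to be smoothable, and there are no such families in small length (see the introduction of \cite{BJJM}).

\begin{thebibliography}{99}

\bibitem{AH} J. Alexander, A. Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. 4 (1995), 201--222.

\bibitem{BR} A. Bernardi, K. Ranestad, \emph{On the cactus rank of cubic forms}, J. Symbolic Comput. 50 (2013), 291--297.

\bibitem{BCLZ} P. Blagojevi\'c, F. Cohen, W. L\"uck, G. Ziegler, \emph{On complex highly regular embeddings and the extended Vassiliev conjecture}, Int. Math. Res. Not. (2016), 6151--6199.

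\bibitem{BB} W. Buczy\'nska, J. Buczy\'nski, \emph{Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J. Algebraic Geom. 23 (2014), 63--90.

\bibitem{BJJM} J. Buczy\'nski, T. Januszkiewicz, J. Jelisiejew, M. Micha{\l}ek, \emph{Constructions of $k$--regular maps using finite local schemes}, J. Eur. Math. Soc. 21 (2019), 1775--1808.

\bibitem{CC} L. Chiantini, C. Ciliberto, \emph{On the dimension of secant varieties}, J. Eur. Math. Soc. 12 (2010), 1267--1291. Numbering as in arXiv:0812.1904.

\bibitem{CLPS} D. Choi, J. Lacini, J. Park, J. Sheridan, \emph{Singularities and syzygies of secant varieties of smooth projective varieties}, arXiv:2502.19703.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GO} F. Galuppi, A. Oneto, \emph{Secant non-defectivity via collisions of fat points}, Adv. Math. 409 (2022); arXiv:2104.02522.

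\bibitem{Ia} A. Iarrobino, \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. 285 (1984), 337--378.

\bibitem{Kl} S. Kleiman, \emph{The Picard scheme}, in: Fundamental algebraic geometry, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005, 235--321.

\bibitem{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{Mo} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. 110 (1979), 593--606.

\bibitem{Zak} F. L. Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
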